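# Commutative Lorentz Connections in Canonical Gravity: Classification and Rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiller, Lachièze-Rey, Noui and Sardelli found a commutative Lorentz connection on the phase space of the Holst action, and showed that it is unique within an ansatz. We remove the ansatz. We first determine all commutative Lorentz connections of first order, with arbitrary non-linear dependence on the momenta. We then allow any number of derivatives, assuming smoothness at flat data. If such a connection is flat on flat data and depends on the extrinsic curvature at leading order, then a local covariant canonical transformation maps it to the known one, to all orders in the derivative expansion. If it is also polynomial, its holonomy lies exactly in SU(2). Without smoothness at flat data, the holonomy can be the whole Lorentz group. Finally, no connection that is smooth at flat data, of any order, is both commutative and the pull-back of a spacetime connection.

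## 1 Introduction

The loop quantization of gravity starts from a connection whose components Poisson commute, so that its holonomies can act by multiplication. Ashtekar's self-dual connection [1] has this property, but it is complex. The real connection of Barbero and Immirzi [2, 3], which follows from the Holst action in the time gauge [4], is also commutative. Its gauge group is only SU(2), and Samuel showed that it is not the pull-back of a spacetime connection [5]. It is therefore natural to look for other commutative connections, with the Lorentz group as gauge group.

Two routes have been followed. Working with Dirac brackets, Alexandrov [6] considered connections that are linear in the spin connection or in one spatial derivative, and whose holonomies diagonalize the area operator. He obtained a two-parameter family containing a single spacetime connection. Alexandrov and Livine [7] identified a different member of the family as the commutative one.

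The second route solves the second class constraints, following Peldán [8] and Barros e Sá [9]. In this setting Geiller, Lachièze-Rey, Noui and Sardelli [10] found a unique Lorentz connection within an ansatz. The ansatz is linear in the generalized Ashtekar–Barbero variable and in the derivative of the internal normal, with coefficients depending on the normal only. This connection is a boost of the SU(2) connection [11]. Manifestly covariant canonical variables were given later by Montesinos, Romero and Celada [12]. In the time gauge, Mena Marugán showed that the Barbero–Immirzi parameter cannot be promoted to a function [13].

To our knowledge, each existing uniqueness statement rests on an ansatz of this kind. In [10], for instance, commutativity is built in by excluding half of the canonical variables. Non-linear functions of the momenta, curvature terms and higher derivatives have not been covered. We therefore ask which Lorentz connections are commutative when only locality and covariance are assumed. We obtain four results.

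1. At first order, the commutative connections form two explicit two-parameter families (Theorem 1).
2. At arbitrary order, consider connections that are smooth at flat data. Apart from one degenerate case, each commutative one is equivalent, order by order in derivatives, either to the connection of [10] or to a connection containing no momentum (Theorem 2).
3. Polynomial connections of the first kind have SU(2) holonomy exactly, which extends the result of [11]. A singular connection can have full Lorentz holonomy (Theorem 3).
4. No connection that is smooth at flat data is both commutative and a spacetime connection (Theorem 4). This extends the obstruction of [5, 6, 7] to all orders.

Section 2 describes the phase space and the connections under study. Section 3 treats the first order case and Section 4 the general one. Section 5 deals with time diffeomorphisms.

Indices $a,b,\dots$ are spatial, $I,J,\dots$ are Lorentz indices, and $i,j,\dots$ are $\mathfrak{su}(2)$ indices. The spatial manifold $\Sigma$ is connected, oriented and without boundary. All fields are real, and test fields have compact support. For a local function $v$ of a field $z$, we write $v_z$ for its linearization, which is a differential operator. A star denotes the formal adjoint.

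## 2 A brief description of the phase space

Once the second class constraints are solved, the phase space of the Holst action admits canonical coordinates [12, Section IV]

$$\{Q_{aI}(x),E^{bJ}(y)\}=\delta_a^b\delta_I^J\delta^3(x-y),\qquad E^{aI}=\sqrt q\,q^{ab}e_b^I .$$

Here $e^I_a$ is the tetrad pulled back to $\Sigma$, and $q_{ab}$ is the induced metric. The Gauss constraint $E^{a[I}Q_a^{J]}$ and the diffeomorphism constraint act on these variables in the tensorial way. Let $n^I$ be the future unit normal to the $e^I_a$, and set

$$K_{ab}=Q_{aI}e^I_b,\qquad \kappa_a=Q_{aI}n^I .$$

The Gauss constraint reads $K_{[ab]}=\kappa_a=0$. When it holds, $K_{ab}$ is the extrinsic curvature.

Let $\Lambda(\chi)$ be the pure boost of velocity $\chi$ that sends $(1,0,0,0)$ to $n$, and write $E^{aI}=\Lambda^I{}_iE^{ai}$. The identity

$$Q_{aI}\,\delta E^{aI}=K^i_a\,\delta E^a_i-p_i\,\delta\chi^i$$

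defines two canonical pairs $(K,E)$ and $(\chi,p)$. We have $K^i_a=K_{ab}e^{bi}$, and $p_i=-\kappa_aE^a_i$ at $\chi=0$.

Let $\Gamma^i_a$ be the spin connection of the triad $e^i_a$. Define

$$\tau(X)^a_i=\epsilon^{abc}\epsilon_{ijk}X^j_be^k_c,\qquad (\operatorname{curl}X)^a_i=\epsilon^{abc}D^\Gamma_bX_{ci}.$$

Both operators are self-adjoint, and $\tau$ is invertible. Varying the definition of $E$ and the torsion equation gives $\delta E=\tau\,\delta e$ and $\operatorname{curl}\delta e+\tau\,\delta\Gamma=0$. Hence

$$e_E=\tau^{-1},\qquad S\equiv\Gamma_E=-\tau^{-1}\operatorname{curl}\,\tau^{-1}=S^*. \tag{1}$$

We write an $\mathfrak{so}(3,1)$-valued form as a pair (rotation part, boost part). Equivalently, it is the $\mathfrak{sl}(2,\mathbb C)$-valued form having these as real and imaginary parts. For two Lorentz-invariant spatial tensors $U$ and $V$, let $[U,V]$ be the gauge transform by $\Lambda(\chi)$ of

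$$\big(\Gamma^i_a+U_{ab}e^{bi},\;V_{ab}e^{bi}\big).$$

Two connections differ by a tensor, so every Lorentz-covariant connection has this form. The connection $[0,0]$ is the hybrid connection of [8].

By a *Lorentz connection* we mean $\mathcal A=[U,V]$ where $U$ and $V$ are local and covariant under spatial diffeomorphisms. Their orthonormal components are then smooth SO(3)-equivariant functions of those of $K_{ab}$, $\kappa_a$, the spatial Ricci tensor $R_{ab}$, and finitely many covariant derivatives of these. One sees this by using normal coordinates and the radial gauge. Parity invariance is not assumed, and terms proportional to the constraints are allowed.

The connection is *commutative* if $\{\mathcal A(f),\mathcal A(g)\}=0$ for all test fields, where $\mathcal A(f)=\int f\cdot\mathcal A$. This bracket is a Lorentz tensor, so it suffices to compute it at $\chi=0$.

The basic examples are

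$$\mathcal A_{\gamma,\lambda,\mu}=[\gamma K+\lambda q,\ \mu q],\qquad \mathcal A^{(\gamma)}=\mathcal A_{\gamma,0,0}.$$

By [11], $\mathcal A^{(\gamma)}$ is the connection of [10], up to the sign convention for $\gamma$. Let $A=\Gamma+\gamma K$ be the Ashtekar–Barbero connection and $D$ its covariant derivative. We fix the sign of the boost components so that

$$\mathcal A^{(\gamma)}=(A,\,D\chi)+O(\chi^2). \tag{2}$$

## 3 The commutative connections of first order

We say that $\mathcal A$ is of *first order* if $U$ and $V$ depend only on $(K,\kappa)$, in some connected rotation-invariant open set. The derivatives $\partial_ae^I_b$ can be made to vanish at a point by a gauge transformation and a change of coordinates. This class therefore contains every covariant connection built from $e$, $\partial e$ and $Q$, in particular those of [6, 7, 10].

To find its commutative members, we proceed in two steps:

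1. we cancel the derivatives of the delta function in the bracket;
2. we integrate the resulting equations and cancel the remaining terms.

### 3.1 The derivative terms of the bracket

Write $\mathcal A=[0,0]+C$. The tensor $C$ is an algebraic function of the canonical variables, and $[0,0]$ contains no momentum. Derivatives of the test fields thus appear only in the cross terms.

We work at $\chi=0$, at a point where $e^i_a=\delta^i_a$, and regard $X^i_a$ as a matrix with row index $a$. Then $\tau X=(\operatorname{tr}X)\,1-X^T$. The linearization of $[0,0]$ is

$$\mathsf S(\delta E,\delta\chi)=(S\,\delta E,\ D^\Gamma\delta\chi).$$

Replacing $\partial_a$ by a covector $k_a$, its first order part is $\mathsf S_k=\operatorname{diag}(S_k,T_k)$, with

$$S_k=-\tau^{-1}\underline k\,\tau^{-1}=-S_k^T,\qquad T_ku=k\otimes u .$$

Here $\underline k\,v=k\wedge v$ acts on the row index.

Let $C=(r,s)$, and let $L$ be the matrix of its derivatives with respect to the momenta $K$ and $m=-p$. The cross terms equal $\int f\cdot(L\mathsf S^*-\mathsf SL^T)g$. Their first order part vanishes if and only if $L\mathsf S_k^T+\mathsf S_kL^T=0$ for all $k$. In blocks, this reads

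$$r_KS_k=S_kr_K^T,\qquad s_KS_k=T_kr_m^T,\qquad s_mT_k^T=-T_ks_m^T. \tag{3}$$

Apply the third equation to $v\otimes u$ with $v\perp k$. The left side vanishes, so $s_m^T(v\otimes u)=0$. Hence $s_m=0$.

If $v\perp k$, then $\tau^{-1}(v\otimes u)$ lies in the image of $S_k$. By the second equation, $s_K\tau^{-1}(v\otimes u)$ belongs to $k\otimes\mathbb R^3$. This holds for two independent vectors $k\perp v$, so $s_K=0$. It follows that $r_m=0$.

For the first equation, put $L'=\tau r_K\tau^{-1}$, so that $L'\underline k=\underline kL'^T$. Split $L'$ into blocks $L'_{ij}$ acting on the row index. Then $L'_{ij}\underline k=\underline k(L'_{ji})^T$. Applying this to $k$ shows that every $k$ is an eigenvector of $(L'_{ji})^T$. Each block is thus a multiple of the identity. In summary, (3) implies

$$s_K=s_m=r_m=0,\qquad \tau r_K\tau^{-1}X=XM \tag{4}$$

for some $3\times3$ matrix $M$.

### 3.2 Solution to the commutativity condition

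Suppose that (4) holds throughout the domain. Then $s$ is constant and $r$ is independent of $m$. Regarded as a function of $\tau K$, the matrix $\tau r$ has differential $X\mapsto XM$. The symmetry of second derivatives gives

$$X\,dM(Y)=Y\,dM(X).$$

Taking $Y=1$ gives $dM(X)=XN$ with $N=dM(1)$. Then $[X,Y]N=0$ for all $X,Y$. Commutators of symmetric matrices already span the antisymmetric ones, so $N=0$ and $M$ is constant.

Thus $r$ is affine in $K$. Equivariance forces $M$, the constant term of $r$, and $s$ to be multiples of the identity. Therefore $\mathcal A=\mathcal A_{\gamma,\lambda,\mu}$ for some constants.

This connection is the gauge transform by $\Lambda(\chi)$ of $(\Gamma+\gamma K+\lambda e,\ \mu e)$, and $\chi$ commutes with $K$ and $E$. By (1), the rotation part commutes with itself, and so does the boost part. Their mutual bracket has kernel $\gamma\mu\,\tau^{-1}$, which vanishes only if $\gamma\mu=0$.

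Suppose now that the bracket vanishes only on the Gauss surface, which we assume meets the domain in a non-empty connected set. Then (4) holds along that surface, and the integration goes through with $X$ and $Y$ symmetric. So $\mathcal A-\mathcal A_{\gamma,\lambda,\mu}$ vanishes there together with its differential, and does not contribute to the bracket. We have proved the following.

**Theorem 1.** *A first order Lorentz connection is commutative if and only if it equals $[\gamma K+\lambda q,\ \mu q]$ with constants satisfying $\gamma\mu=0$. If commutativity is required only on the Gauss surface, the same holds up to terms that vanish to second order on it.*

The term $\lambda q$ is a gradient shift, generated by the volume of $\Sigma$ when $\gamma\ne0$. Up to this shift, $\mathcal A^{(\gamma)}$ is the only solution that depends on the momenta.

## 4 The commutative connections of arbitrary order

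With more derivatives, literal uniqueness fails. For example,

$$\big[\gamma K_{ab}+\ell\,(R_{ab}-\tfrac14Rq_{ab}),\ 0\big]$$

is commutative, since it is the image of $\mathcal A^{(\gamma)}$ under the Hamiltonian flow of $\int\sqrt q\,R$. The question is whether local covariant canonical transformations account for all solutions. After setting up the derivative expansion, we answer it in three steps:

1. we remove the boost part of a first correction to $\mathcal A^{(\gamma)}$;
2. we remove its rotation part, which requires a separate argument at weight three;
3. we iterate.

### 4.1 The derivative expansion

We call *flat data* the data with $Q=0$ and $q$ flat. A connection is *regular* if $U$ and $V$ are smooth near the zero value of their arguments.

Give weight one to $K$, $\kappa$ and $\nabla$, and weight two to $R_{ab}$. A regular connection has a Taylor series $\sum_{w\ge0}\mathcal A_w$, where $\mathcal A_w$ is a covariant polynomial of weight $w$ and $[0,0]$ is included in $\mathcal A_1$. We call any such series a *formal connection*. Its term $\mathcal A_0$ is the tensor given by $U=\lambda q$ and $V=\mu q$. It vanishes exactly when the connection is flat on flat data.

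The scaling $\Phi_t:(e,Q)\mapsto(te,Q)$ multiplies $E$ and $p$ by $t^2$, and fixes $K^i_a$, $\Gamma$ and $\chi$. It rescales the bracket by a constant, and $\mathcal A_w\circ\Phi_t=t^{1-w}\mathcal A_w$. Expanding at large $t$, we see that commutativity implies

$$\sum_{v+w=N}\{\mathcal A_v(f),\mathcal A_w(g)\}=0\qquad\text{for all }N. \tag{5}$$

We take (5) as the definition of commutativity for formal connections.

A *generator* of weight $w\geq2$ is the integral of $\sqrt q$ times an invariant polynomial of weight $w$. For $w=3$ we also allow a multiple of the Chern–Simons functional $\mathrm{CS}[q]$ of $\Gamma$, whose variational derivative is proportional to the Cotton–York tensor.

For a generator $F$, the derivation $X_F=\{\,\cdot\,,F\}$ is local, commutes with Lorentz transformations and diffeomorphisms, and raises the weight by $w-1$. Hence $e^{X_F}$ acts on formal series and preserves the bracket. So does an infinite product $\Psi$ of such exponentials, if the weights tend to infinity. Two formal connections are *equivalent* if they are related by such a $\Psi$.

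We will use the standard homotopy formula [14, Section 5.4]. If $v_z=v_z^*$, then

$$v=\frac{\delta}{\delta z}\int_0^1dt\int(z-z_0)\cdot v\big(z_0+t(z-z_0)\big). \tag{6}$$

In Sections 4.2–4.4 we fix $\gamma\neq0$ and a covariant polynomial $C$ of weight $w\ge2$ satisfying

$$\{\mathcal A^{(\gamma)}(f),C(g)\}+\{C(f),\mathcal A^{(\gamma)}(g)\}=0. \tag{7}$$

We show that $C=\{\mathcal A^{(\gamma)},F\}$ for a generator $F$ of weight $w$.

### 4.2 The boost part

By (1), the pairs $(A,P)$ and $(\chi,p)$ are canonical, where $P=E/\gamma$. At $\chi=0$ write $C=(r,s)$, with $r$ and $s$ functions of $(A,P,p)$. By (2), at $\chi=0$,

$$\{\mathcal A^{(\gamma)},F\}=\Big(\frac{\delta F}{\delta P},\ D\frac{\delta F}{\delta p}\Big). \tag{8}$$

For the same reason, the flow of $\mathcal A^{(\gamma)}$ smeared with $(f,g)$ shifts $(P,p)$ along $(f,D^*g)$, up to an overall sign. Equation (7) therefore becomes

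$$r_P=r_P^*,\qquad s_P=D\,r_p^*,\qquad s_pD^*=D\,s_p^*. \tag{9}$$

Let $r^{(j)}$ and $s^{(j)}$ be the parts of degree $j$ in $p$. The scaling $\Phi_t$ shows that they are homogeneous in $P$ of degree $d_j=(1-w)/2-j$, which is negative. Apply the second equation of (9) to $P$ itself. Euler's identity gives

$$d_j\,s^{(j)}=D\big((r^{(j+1)}_p)^*P\big).$$

Hence $s=Du$, where $u^i$ is a covariant polynomial of weight $w-1$.

The operator $D$ does not depend on $P$ or $p$, so (9) now gives

$$D(u_P-r_p^*)=0,\qquad D(u_p-u_p^*)D^*=0.$$

A differential operator $Z$ with $DZ=0$ vanishes, as one sees from its top symbol. By taking adjoints, the same is true if $ZD^*=0$. Thus $u_P=r_p^*$ and $u_p=u_p^*$. Define

$$F'=\int_0^1dt\int p\cdot u(A,P,tp).$$

Written in terms of $K_{ab}$, $\kappa_a$ and $q_{ab}$, this is a generator of weight $w$. Formula (6) gives $\delta F'/\delta p=u$. Moreover,

$$\frac{\delta F'}{\delta P}=\int_0^1dt\;r_p(A,P,tp)\,p=r-r^{(0)}.$$

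By (8), subtracting $\{\mathcal A^{(\gamma)},F'\}$ from $C$ leaves $(\rho,0)$, where $\rho=r^{(0)}$ depends only on $(A,P)$ and satisfies $\rho_P=\rho_P^*$.

### 4.3 The rotation part

It remains to find a generator $F''$, independent of $p$, with $\delta F''/\delta P=\rho$. Let $I=\int P\cdot\rho$. Self-adjointness and Euler's identity give

$$\frac{\delta I}{\delta P}=\rho+\rho_PP=\frac{3-w}{2}\,\rho. \tag{10}$$

For $w\ne3$ we take $F''=2I/(3-w)$.

### 4.4 The rotation part at weight three

For $w=3$, equation (10) gives no potential, and we must rule out potentials that fail to be covariant. For functionals of a metric alone, the analogous problem was solved by Anderson [15], and Chern–Simons terms appear there too. Here $A$ enters as a parameter, and we argue directly.

We first construct a covariant polynomial $y^a_i$ of weight two, with the index structure of $P$, such that

$$y_P=\rho_A^*,\qquad y_A=y_A^*. \tag{11}$$

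**A closed one-form.** Fix a point $x$. Let $W$ be the nine-dimensional space in which $y(x)$ takes its values, and set $\eta(\delta P)=(\rho_A^*\delta P)(x)$.

The one-form $\theta=\int\rho\cdot\delta P$ is closed in $P$. So is its derivative along any test field $\delta A=\alpha$, which is $\int\alpha\cdot\rho_A^*\delta P$. For a fixed jet of $A$, it follows that $\eta$ is a closed $W$-valued one-form on the space of 2-jets of $P$ at $x$. This space is a component of GL(3) times a vector space, so $\eta$ is exact. We need a covariant primitive.

In coordinates, each term of $\eta$ contains two factors in total among $A$ and $\partial$. Choose the gauge $A(x)=0$, $\partial_{(a}A_{b)}(x)=0$. The transformations that still act on the relevant jets are coordinate changes and constant internal rotations. In this gauge $\eta=\eta_0+\eta_1$, where:

- $\eta_0$ is independent of $A$;
- $\eta_1$ is linear in the magnetic field $B^a_i=\frac12\epsilon^{abc}F_{bc\,i}[A]\in W$, and contains no derivative of $P$ or $\delta P$.

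Each part is separately closed and covariant.

**The primitive of $\eta_0$.** The form $\eta_0$ vanishes along the jets of constant triads. Let $y_0$ be its primitive vanishing on these jets. Integrating along rays in $(\partial P,\partial^2P)$ shows that $y_0$ is a polynomial with two derivatives. It is covariant under constant internal rotations, since these preserve the normalization.

For a coordinate change $\phi$, the difference $\phi\cdot y_0-y_0$ has zero differential, so it is a constant element of $W$. Internal rotations commute with $\phi$, and hence fix this element. No non-zero element of $W$ is fixed by them. Therefore $y_0$ is covariant.

**The primitive of $\eta_1$.** Write $\eta_1=d(N(P)B)$ with $N(P)\in\operatorname{End}W$. For $g$ in $H=\mathrm{SL}(3)\times\mathrm{SO}(3)$, the constant $g\cdot N-N$ defines a cocycle of $H$. This group is connected and semisimple. By Whitehead's lemma, we can add a constant to $N$ to make it $H$-equivariant.

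Dilations act trivially on $\operatorname{End}W$. Thus $N(tP)-N(P)$ is independent of $P$, commutes with $H$, and is additive in $\log t$. Since $W$ is absolutely irreducible under $H$, this difference equals $3c\log t$ times the identity, for some constant $c$. Hence $N=N_0+c\log|\det P|$ with $N_0$ fully equivariant. We conclude that

$$\eta=d\big(y+c\log|\det P|\,B\big),\qquad y=y_0+N_0B,$$

where $y$ is a covariant polynomial of weight two.

**The constant $c$ vanishes.** A covariant density of this type and weight has degree zero in $P$. Evaluating $\eta$ on $\delta P=P$ therefore gives

$$\frac{\delta I}{\delta A}=\rho_A^*P=3cB.$$

By (10) we also have $\delta I/\delta P=0$. Now restrict to $A=\Gamma(E)$. There the integrand of $I$ is a scalar of weight three built from the metric alone. It vanishes, because the only candidate is $\epsilon^{abc}\nabla_aR_{bc}=0$. Consequently $c\int B[\Gamma]\cdot\delta\Gamma=0$ for all variations of the triad. This integral is proportional to $\delta\,\mathrm{CS}[q]$, which does not vanish identically. So $c=0$, and the first equation of (11) holds.

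**Self-adjointness of $y_A$.** The $P$-derivative of $\int\beta\cdot y_A\alpha$ is the second derivative of $\theta$ along $\alpha$ and $\beta$, and is thus symmetric in them. Hence $Z=y_A-y_A^*$ does not depend on $P$.

The operator $Z$ is covariant and has weight one. In the gauge $A(x)=0$ it reads $Z\alpha=z^{abc}_{ij}\partial_b\alpha^j_c$ at $x$, with $z$ invariant under $H$. This forces $z\propto\epsilon^{abc}\delta_{ij}$, so $Z$ is a multiple of the self-adjoint operator $\epsilon^{abc}D_b$. Since $Z$ is also skew-adjoint, it vanishes. This proves (11).

**The generator.** Formula (6), with $z=A$ and $z_0=\Gamma$, now gives a generator $G$ with $\delta G/\delta A=y$. By (11), the difference $\rho-\delta G/\delta P$ is independent of $A$. It is therefore a tensor of weight three built from the metric, that is, a linear expression in $\nabla_aR_{bc}$.

Modulo the Bianchi identity, $\nabla_aR_{bc}$ contains spins 3, 2 and 1 once each. The difference is thus a combination of the Cotton–York tensor and of $\epsilon_{abc}\nabla^cR$. It has a self-adjoint linearization in $P$, and so does the Cotton–York term.

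At flat data, the linearization of $\epsilon_{abc}\nabla^cR$ is non-zero, annihilates antisymmetric $\delta P$, and takes antisymmetric values. It cannot be self-adjoint, so this term is absent. Hence $\rho=\delta F''/\delta P$, where $F''$ is $G$ plus a multiple of $\mathrm{CS}[q]$.

For every $w\ge2$ we have obtained $C=\{\mathcal A^{(\gamma)},F'+F''\}$ at $\chi=0$. Both sides are Lorentz tensors, so the equality holds everywhere.

### 4.5 The rigidity theorem

Let $\mathcal A$ be a commutative formal connection.

Suppose first that $\mathcal A_0=0$. Equation (5) with $N=2$ says that $\mathcal A_1$ is commutative. By Theorem 1, $\mathcal A_1=\mathcal A^{(\gamma)}$ for some $\gamma$, and no equivalence changes this term. Assume that $\gamma\ne0$.

If $\mathcal A=\mathcal A^{(\gamma)}+C+\cdots$ with $C$ of weight $w\geq2$, then (5) with $N=w+1$ is exactly (7). Hence $C=X_F\mathcal A^{(\gamma)}$. The connection $e^{-X_F}\mathcal A$ is commutative and agrees with $\mathcal A^{(\gamma)}$ through weight $w$. Induction on $w$ gives the equivalence of $\mathcal A$ and $\mathcal A^{(\gamma)}$.

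Suppose next that $\mathcal A_0\ne0$. The derivative $J$ of $\mathcal A_0$ with respect to $E^{aI}$ is an algebraic map. At $\chi=0$, in complex notation, it sends $(\delta e,\delta\chi)$ to

$$(\lambda+i\mu)(\delta e\pm i\,\delta\chi\wedge e).$$

It is injective, so it has a covariant left inverse $J^+$.

Assume that the terms of weight less than $w$ do not contain $Q$, where $w\ge1$, and let $L=(\mathcal A_w)_Q$. Equation (5) with $N=w$ gives $LJ^*=JL^*$. Multiplying on the right by $(J^+)^*$ shows that $L=JM$ with $M=L^*(J^+)^*$. Then $M=J^+L=M^*$.

Put $v=J^+(\mathcal A_w-\mathcal A_w|_{Q=0})$. We have $v_Q=M$, and therefore $Jv=\mathcal A_w-\mathcal A_w|_{Q=0}$. By (6), $v=\delta F/\delta Q$ for a generator $F$ of weight $w+1$. Since $X_F\mathcal A_0=-Jv$, the connection $e^{X_F}\mathcal A$ is independent of $Q$ through weight $w$. Induction applies again, and we obtain our main result.

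**Theorem 2.** *Let $\mathcal A$ be a commutative formal connection, for instance the Taylor series of a regular commutative Lorentz connection of any order.*

*(a) If $\mathcal A_0=0$, then $\mathcal A_1=\mathcal A^{(\gamma)}$ for some $\gamma$. If $\gamma\neq0$, then $\mathcal A$ is equivalent to $\mathcal A^{(\gamma)}$, and $\gamma$ is its only invariant.*

*(b) If $\mathcal A_0\ne0$, then $\mathcal A$ is equivalent to a formal connection that depends on $e^I_a$ alone.*

The connection $\mathcal A_{\gamma,\lambda,0}$ with $\lambda\neq0$ falls under (b). The flow of the volume, which relates it to $\mathcal A^{(\gamma)}$, moves flat data and is not among our equivalences.

### 4.6 The holonomy group

Theorem 2 concerns formal series, but it has an exact consequence. Let $\mathcal A$ be a commutative connection that is polynomial in its arguments, with $\mathcal A_0=0$ and $\gamma\ne0$.

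Write $\mathcal A=\Psi\mathcal A^{(\gamma)}$. The normal $n$ is parallel for $\mathcal A^{(\gamma)}$, and $\Psi$ is an algebra automorphism commuting with $\partial_a$. Hence $\Psi n$ is a formal unit timelike vector that is parallel for $\mathcal A$.

Fix a point of phase space and a loop. Let $h(\varepsilon)\in\mathrm{SL}(2,\mathbb C)$ be the holonomy of $\sum_w\varepsilon^{w-1}\mathcal A_w$, which is an entire function of $\varepsilon$. The vector $\Psi n$ at the base point defines a formal Hermitian matrix $\mathsf H(\varepsilon)$ of unit determinant, with $h\mathsf Hh^\dagger=\mathsf H$ as power series in the real variable $\varepsilon$. So $h^\dagger$ is conjugate to $h^{-1}$, and the Taylor coefficients of $\operatorname{tr}h$ are real. Setting $\varepsilon=1$, we find that all holonomies of $\mathcal A$ have real trace, at every point of phase space.

Now take finitely many loops with a common base point, and a ball that they do not meet. Change the data inside this ball so that, on a smaller ball,

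$$\chi=0,\qquad e^i=dx^i,\qquad \kappa=0,\qquad K_{ab}=k\,\delta_{ab},$$

with $k$ a small non-zero constant. The chosen holonomies do not change. By isotropy, the connection on the smaller ball is $z\,\mathsf t_i\,dx^i$, where the $\mathsf t_i$ form the standard basis of $\mathfrak{su}(2)$ and $z=\gamma k+O(k^2)$.

Its curvature spans $z^2\mathfrak{su}(2)$. Reality of traces forces $z^4$ to be real, and hence $z$ to be real when $k$ is small. The new holonomy group therefore contains SU(2), after a conjugation. If $g$ is any of its elements, then $\operatorname{tr}(gu)$ is real for all $u\in\mathrm{SU}(2)$. So $g$ is a real quaternion of unit determinant, that is, $g\in\mathrm{SU}(2)$.

Thus every finite set of holonomies of the original data fixes a timelike vector. Choose a finite set whose fixed subspace in $\mathbb R^{3,1}$ has minimal dimension. This subspace is then fixed by all holonomies, and the holonomy group is conjugate to a subgroup of SU(2).

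Regularity cannot be dropped here. Where $\det B\neq0$, define

$$\beta^i_a=|\det B|^{1/2}(B^{-1})^i_a .$$

This triad is known from the spatial geometry of Yang–Mills fields [16]. For $\nu\ne0$, let $\mathcal A^{(\gamma,\nu)}$ be the gauge transform by $\Lambda(\chi)$ of $(A,\nu\beta)$. It is a Lorentz connection, and it is commutative because it involves only $A$, $\chi$ and their derivatives.

Evaluate it on $\chi=0$, $e^i=dx^i$, $\kappa=0$ and constant $K=\operatorname{diag}(k_1,k_2,k_3)$ with $k_1k_2k_3\ne0$. These data include solutions of all the vacuum constraints, such as $(k_1,k_2,k_3)=(2,2,-1)$. We find $\beta=\pm A$, so the connection equals $zA$ with $z=1\pm i\nu$. Its curvature spans $z^2\mathfrak{su}(2)$, and the covariant derivative of the curvature spans $z^3\mathfrak{su}(2)$. Together they span $\mathfrak{sl}(2,\mathbb C)$, and this persists for nearby data.

**Theorem 3.** *A polynomial commutative Lorentz connection with $\mathcal A_0=0$ and $\gamma\ne0$ has its holonomy in a conjugate of SU(2), at every point of phase space. The singular commutative connection $\mathcal A^{(\gamma,\nu)}$ has the full Lorentz group as holonomy group on an open set of data.*

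In particular, the uniqueness found in [10] does not survive if derivatives of the Ashtekar–Barbero variable are admitted without a regularity condition.

## 5 Action of time diffeomorphisms

Following [5, 6], we call $\mathcal A$ a *spacetime connection* if, on each vacuum solution, its values on the spacelike slices are the pull-backs of one connection on spacetime. We take the cosmological constant to vanish, as in [10]. We will only use this property on Minkowski space.

Let $\mathcal A$ be regular, and let $\hat{\mathcal A}$ be the corresponding connection on Minkowski space in the Cartesian tetrad. A hyperplane with normal $n$ carries flat data. For a vector $v$ tangent to it, we therefore have

$$\hat{\mathcal A}(v)=\mathcal A_0(v)=(\pm\lambda\star\pm\mu)(n\wedge v),$$

where $\star$ is the Hodge operator on $\mathfrak{so}(3,1)$ and the signs are fixed by conventions.

For a given spacelike $v$, the left side does not depend on the choice of $n\perp v$. The operator on the right is invertible unless $\lambda=\mu=0$. Hence $\mathcal A_0=0$ and $\hat{\mathcal A}=0$. This means that $\hat{\mathcal A}$ is the spin connection, whose pull-back to any spacelike slice is $[0,\pm K]$.

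Consider the slices $x^0=\frac\varepsilon2k_{ab}x^ax^b$ near the origin. They are dilations of one another, so an argument of weight $w$ at the origin is proportional to $\varepsilon^w$. Comparing the terms of order $\varepsilon$ shows that the boost tensor of $\mathcal A_1$ equals $\pm K$ for all symmetric $K$. In particular, $s_K\neq0$ for $\mathcal A_1$.

At flat data, $\{\mathcal A_v,\mathcal A_w\}$ is a homogeneous differential operator of order $v+w-1$ with constant coefficients. Since $\mathcal A_0=0$, the first order part of $\{\mathcal A,\mathcal A\}$ comes from $\mathcal A_1$ alone. If it vanished, (4) would give $s_K=0$, a contradiction. Flat data satisfy all the constraints, so we have proved the following.

**Theorem 4.** *A regular spacetime Lorentz connection, of any order, has a non-zero bracket with itself at flat data. It is therefore not commutative, even on the surface where all the constraints hold.*

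## 6 Discussion and outlook

The uniqueness found in [7, 10] extends far beyond the ansätze used there. Consider a regular commutative connection that is flat on flat data and depends on the extrinsic curvature at leading order. To all orders in derivatives, it is the boosted Ashtekar–Barbero connection written in other local covariant variables. The transformation $\Psi$ also provides a conjugate electric field $\Psi E$ with the usual brackets, although this field can differ from the geometric one by terms of higher weight. Higher derivative corrections thus introduce no invariant beyond the Barbero–Immirzi parameter. By Theorem 4, they cannot restore covariance under time diffeomorphisms either.

Some questions remain open. We make no claim about the convergence of $\Psi$. Theorem 2 does not cover the degenerate case $\mathcal A_0=0$, $\gamma=0$, in which the leading term is the hybrid connection, although Theorem 4 does. Theorems 1–3 are kinematical and hold for any cosmological constant, whereas Theorem 4 assumes that it vanishes.

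Finally, singular connections of higher order are not classified. The example $\mathcal A^{(\gamma,\nu)}$ shows that this class contains new solutions. By Theorem 4, any local commutative spacetime Lorentz connection would also have to be singular at flat data.
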